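\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tsub}{\hat t_{y,\mathrm{sub}}}
\newcommand{\tseq}{\hat t_{y,\mathrm{seq}}}

\title{\bf Model-Assisted Estimation with an Arbitrary Learner\\ under an Arbitrary Sampling Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\textit{Abstract:} A model-assisted estimator is meant to behave like the ``oracle'' estimator that knows the limit of the fitted predictions. For arbitrary learners this has been proved by cross-fitting, under a conditional independence property that only special designs provide. We construct an estimator that is exactly design-unbiased for every design, learner and finite population. Without any assumption, its mean squared distance to the oracle is bounded in terms of the prediction error and one design quantity: the variance of a Horvitz--Thompson estimator that is explained by a small random subsample. Among regular unbiased estimators that train on random subsamples, oracle equivalence for all consistent learners is possible if and only if this quantity vanishes. It vanishes for all strongly Rayleigh designs, including Sampford, pivotal and determinantal sampling, and for classes of two-stage and rejective balanced designs. As an application, the Godambe--Joshi bound is attained in single-index models with $d=o(n)$ arbitrary auxiliary variables. No condition on inclusion probabilities of bounded order that holds under Poisson sampling suffices for this conclusion, whatever the estimator.

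\vspace{9pt}
\noindent\textit{Key words and phrases:} cross-fitting; design-unbiasedness; Godambe--Joshi bound; machine learning; model-assisted estimation; single-index model.
\end{quotation}

\section{Introduction}

A survey observes a variable $y$ on a random subset $s$ of the population $U_N=\{1,\dots,N\}$ in order to estimate its total. The law $p$ of $s$ is the sampling design. Write $I_i$ for the indicator of $i\in s$, $\pi_i=\Pr(i\in s)>0$, and $n=\sum_i\pi_i$. For any $m\in\mathbb R^N$, the total and its Horvitz--Thompson estimator are
\[
t_m=\sum_{i\in U_N}m_i,\qquad \hat t_m=\sum_{i\in s}\frac{m_i}{\pi_i}.
\]

Suppose that an auxiliary vector $\mathbf x_i\in\mathbb R^d$ is known for each unit. If it yields a fixed prediction $m_i$ of $y_i$, the difference estimator
\begin{equation}\label{oracle}
\tilde t_y(m)=t_m+\hat t_y-\hat t_m
\end{equation}
is design-unbiased, and its variance depends only on the residuals $y_i-m_i$. In practice $m$ is replaced by predictions $\hat m$ fitted to the sample. This changes (\ref{oracle}) by
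\begin{equation}\label{rem}
\sum_{i\in U_N}(\hat m_i-m_i)\Bigl(1-\frac{I_i}{\pi_i}\Bigr),
\end{equation}
and the central task of the theory is to make the change negligible on the scale $N/\sqrt n$. The difficulty is that both factors in (\ref{rem}) depend on $s$.

The problem has mostly been treated one smoother at a time: local polynomials \cite{BO00}, penalized splines \cite{BCO}, single-index splines \cite{Wang}, random forests \cite{DGH}; see \cite{BO17} for a review. The starting point of this article is Wang \cite{Wang}, who sought a method that copes with many auxiliary variables and remains valid when the model is wrong. Her theory has $d$ fixed, a smooth covariate density and a smooth regression function. It controls (\ref{rem}), in Lemma B.2 of \cite{Wang}, by a variance bound that is valid for nonrandom predictions.

More recent work allows any learner. Sanguiao Sande and Zhang \cite{SZ} obtain exact unbiasedness by training on a subsample and weighting the other units by inverse conditional inclusion probabilities, which must be positive; they prove consistency under stability conditions. Oracle equivalence has been reached through decorrelation \cite{Su} and cross-fitting \cite{Cher}, for Poisson sampling \cite{DH} and for completely randomized and stratified experiments \cite{Lu}. The most general design-based theory known to us is that of An, Dagdoug, Haziza and Till\'e \cite{An}. Like \cite{Lu}, it rests on conditional independence between folds. These authors also prove that the property is rare. For designs with symmetric support, uniformly drawn folds are independent given the partition and the fold sample sizes exactly when the design, given its size, is conditional Poisson. It is therefore natural to ask which designs really permit the use of an arbitrary learner.

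This article shows that independence is not the relevant property. What matters is whether a small random subsample can predict the error of a Horvitz--Thompson estimator.
\begin{enumerate}
\item For \emph{every} design we give an exactly unbiased estimator, with upper and lower finite-sample bounds on its distance to the oracle (Theorem \ref{T1}).
\item We give a condition on the design, called opacity, that is necessary and sufficient for oracle equivalence within a class of estimators containing sample splitting and cross-fitting (Theorem \ref{T2}). Confidence intervals follow (Theorem \ref{T3}).
\item We verify opacity for broad classes of designs without independent folds (Theorems \ref{T4} and \ref{T5}). For strongly Rayleigh designs, a sequential estimator is within the cumulative out-of-sample prediction error of the oracle, with constant one.
\item Under an opaque design, every bounded model of vanishing Rademacher complexity can be used at no first-order cost (Theorem \ref{T6}). This can fail for all estimators when the inclusion indicators are merely $k$-wise independent (Theorem \ref{T7}).
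\end{enumerate}

Several ingredients come from elsewhere. Conditioning on a training subsample is taken from \cite{SZ}, and using the sampled units in sequence goes back to Raj \cite{Raj}. The variance explained by a sparse random observation is studied for spin systems by Galicza and Pete \cite{GP}. That a few revealed coordinates remove large conditional correlations is the pinning lemma of \cite{Mon}; our Lemma \ref{Llin} is in the spirit of the linear prediction argument of \cite{EM}. Lemma \ref{Lvar} is the variance conservation argument for spectrally independent measures \cite{ALO,CE}. To our knowledge, the shrinkage estimator of Section 2.3, its bound and the characterization are new.

Section 2 defines the estimators and Section 3 states their properties. Section 4 describes their computation. Section 5 contains the single-index application and the counterexample. The proofs are in Appendices A and B.

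\section{Working Model and Proposed Estimator}

\subsection{Learner and ``oracle'' estimator}

A \emph{learner} is any rule that maps a training set $A\subset U_N$, the values $(y_i)_{i\in A}$ and all the auxiliary information to a vector $\hat m\in\mathbb R^N$. It may use independent randomness, on which we condition. A \emph{target} is any vector $m\in\mathbb R^N$ that does not depend on the sample. It may be a superpopulation mean, a population-level fit of a wrong model, or anything else. The benchmark is the oracle $\tilde t_y(m)$ in (\ref{oracle}).

\subsection{Training subsamples}

Let $u_1,\dots,u_N$ be independent uniform variables on $(0,1)$, independent of $s$, and put
\[
s_t=\{i\in s:u_i\le t\},\qquad \pi_i(t)=\Pr(i\in s\mid s_t),\qquad 0\le t\le1 .
\]
We call $s_t$ a \emph{$t$-thinning} of $s$. The symbols $E_p$ and $\Var_p$ cover both $s$ and the $u_i$. Note that $\pi_i(0)=\pi_i$ and $\pi_i(1)=I_i$. For $0<t<1$, Bayes' rule gives
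\begin{equation}\label{post}
\Pr(s=b\mid s_t=A)\ \propto\ p(b)\,(1-t)^{|b|}\,1\{A\subset b\}.
\end{equation}
For a fixed-size design, this is the design conditioned on containing $A$.

Two quantities govern the theory. With $\hat m$ trained on $s_t$, let
\begin{equation}\label{QL}
Q_m(t)=\Var_p\{E_p(\hat t_m\mid s_t)\},\qquad
L_m(t)=E_p\sum_{i\in s\setminus s_t}\frac{(\hat m_i-m_i)^2}{\pi_i^2}.
\end{equation}
The first is the part of the variance of $\hat t_m$ that is explained by the subsample. It does not involve the learner. The second is the error of the learner on the held-out units.

\subsection{Sample-based estimator}

Choose $0<\varepsilon<\tau<1$ and put $\kappa=(\tau-\varepsilon)/(1-\tau)$. Train $\hat m$ on $s_\varepsilon$. Let $\mathcal O=\{i\notin s_\varepsilon:\pi_i(\varepsilon)>0\}$; the indicators outside $\mathcal O$ are determined by $s_\varepsilon$. Define
\[
\mathbf D=\operatorname{diag}\{\pi_i(\varepsilon)\}_{i\in\mathcal O},\qquad
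\mathbf\Sigma=\Cov_p\{(I_i)_{i\in\mathcal O}\mid s_\varepsilon\},\qquad
\mathbf r=\{I_i-\pi_i(\varepsilon)\}_{i\in\mathcal O}.
\]
The proposed estimator is
\begin{equation}\label{est}
\tsub=\hat t_y-\sum_{i\in\mathcal O}\frac{v_i\hat m_i}{\pi_i},\qquad
\mathbf v=\mathbf D(\mathbf D+\kappa\mathbf\Sigma)^{-1}\mathbf r .
\end{equation}
The vector $\mathbf v$ depends on neither $y$ nor the learner.

\medskip\noindent\textbf{Remark 2.1:} The ordinary model-assisted estimator has $I_i-\pi_i$ in place of $v_i$. Centering at $\pi_i(\varepsilon)$ removes the bias. The matrix factor damps the directions in which the conditional design has large variance, where a small prediction error would be amplified. These are the directions that a slightly larger subsample would reveal, so the cost of ignoring them is controlled by $Q_m(\tau)$.

\subsection{Sequential estimator}

For many designs the damping is unnecessary, and almost the whole sample can be used for training. Take $0=t_0<t_1<\dots<t_B=1$, and let $\hat m^{(b)}$ be trained on $s_{t_{b-1}}$. Thus $\hat m^{(1)}$ is a prior guess, for instance zero. Put
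\begin{equation}\label{seq}
\tseq=\hat t_y-\sum_{b=1}^B\sum_{i\in U_N}\frac{\hat m_i^{(b)}}{\pi_i}\{\pi_i(t_b)-\pi_i(t_{b-1})\}.
\end{equation}

\section{Properties of the Estimator}

\subsection{A finite-sample bound for every design}

\begin{theorem}\label{T1}
For every design, every learner and every $y\in\mathbb R^N$, the estimators $\tsub$ and $\tseq$ have design expectation exactly $t_y$. For every target $m$,
\begin{equation}\label{main}
Q_m(\varepsilon)\ \le\ E_p\{\tsub-\tilde t_y(m)\}^2\ \le\ Q_m(\tau)+\frac{1-\tau}{\tau-\varepsilon}\,L_m(\varepsilon).
\end{equation}
\end{theorem}

The theorem needs no independence, no bound on conditional covariances and no stability of the learner. Joint and conditional inclusion probabilities may be zero.

\subsection{Assumptions}

Consider a sequence of populations and designs with $n=n_N\to\infty$. The sampling fraction may tend to zero and $d$ may grow. Put
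\[
\rho_N(t)=\frac n{N^2}\sup_{m\in[-1,1]^N}Q_m(t).
\]
Each result below uses some of the following conditions.
\begin{enumerate}
\item[(A1)] \textit{There is $c\in(0,1]$ such that $\pi_i\ge cn/N$ for all $i$ and $N$.}
\item[(A2)] \textit{$\sup_{m\in[-1,1]^N}\Var_p(\hat t_m)=O(N^2/n)$.}
\item[(A3)] \textit{The designs are \textbf{opaque}: $\rho_N(t_N)\to0$ for every sequence $t_N\to0$.}
\end{enumerate}

\noindent\textbf{Remark 3.1:} Conditions (A1) and (A2) follow from the usual first- and second-order conditions, such as (A4) and (A5) of \cite{Wang}. Condition (A3) says that a vanishing fraction of the sample explains a negligible part of the sampling error. If the $\pi_i$ are bounded below, the usual consistency condition $N^{-1}E_p\sum_{U_N}(\hat m_i-m_i)^2\to0$ implies $L_m=o(N^2/n)$. If $L_m(\varepsilon)=o(N^2/n)$ for each fixed $\varepsilon$, a diagonal argument gives the same along some $\varepsilon_N\to0$.

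\subsection{Asymptotic properties of the estimator}

To state a converse we need a class of competitors. Let $W$ be auxiliary randomness whose joint law with $s$ depends on neither $y$ nor the learner. Suppose that $W$ includes a set $A$ such that $(s,A)$ is distributed as $(s,s_t)$. Let $T_1$ be any function of $s$, $(y_i)_{i\in s}$, $W$ and the output of the learner trained on $A$. A \emph{split estimator with training fraction $t$} is
\[
T=E_p(T_1\mid s,W'),
\]
where $W'$ is a function of $W$. In other words, one may average over any number of splits. This form includes (\ref{est}) and Rao--Blackwellized estimators of the type in \cite{SZ} with Bernoulli subsampling. It also includes $M$-fold cross-fitting with independent uniform fold labels: let $T_1$ be $M$ times the contribution of a random fold.

Write $T_1[m]$ and $T[m]$ for the values obtained when the learner always returns $m$. A sequence of split estimators is \emph{regular} if $E_p(T_1[m]-T_1[0])^2=O(N^2/n)$ uniformly in $y,m\in[-1,1]^N$.

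\begin{theorem}\label{T2}
Under (A2), the following are equivalent.
\begin{enumerate}
\item[(a)] The designs are opaque.
\item[(b)] For all positive sequences $\varepsilon_N\to0$ and $\gamma_N\to0$ there are, for large $N$, regular split estimators $T$ with training fractions $t_N\ge\varepsilon_N$ that are design-unbiased for every $y$ and every learner, and satisfy
\[
\sup\ \frac n{N^2}E_p\{T-\tilde t_y(m)\}^2\to0 .
\]
The supremum is over $y,m\in[-1,1]^N$ and all learners with $L_m(t_N)\le\gamma_NN^2/n$.
\end{enumerate}
When (a) holds, one can take $T=\tsub$ with $\varepsilon=\varepsilon_N$ and $\tau=\varepsilon_N+\gamma_N^{1/2}$.
\end{theorem}

\noindent\textbf{Remark 3.2:} The prediction error may vanish arbitrarily slowly, but the choice of $\tau$ uses an upper bound on it. Theorem \ref{T4} removes this tuning for the main designs. The necessity in Theorem \ref{T2} concerns regular split estimators. We do not claim that it holds for estimators of every other form; Theorem \ref{T7} gives designs under which all estimators fail.

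\medskip
For variance estimation, let $\mathbf\Gamma=(\Gamma_{ij})_{i,j\in s}$ be a symmetric matrix and put
\[
\hat V(f)=\sum_{i,j\in s}\Gamma_{ij}\frac{y_i-f_i}{\pi_i}\,\frac{y_j-f_j}{\pi_j}.
\]
The usual choice is $\Gamma_{ij}=1-\pi_i\pi_j/\pi_{ij}$, with $\pi_{ij}=\Pr(i,j\in s)$. Under (A4) and (A5) of \cite{Wang}, its absolute row sums, and hence its operator norm, are bounded.

\begin{theorem}\label{T3}
Assume (A1) and (A3). Let $y,m,\hat m\in[-1,1]^N$, $\tau_N\to0$ and $L_m(\varepsilon_N)=o(\kappa_NN^2/n)$, and let the operator norm of $\mathbf\Gamma$ be $O_p(1)$. Then
\[
\tsub-\tilde t_y(m)=o_p(N/\sqrt n),\qquad \hat V(\hat m)-\hat V(m)=o_p(N^2/n).
\]
Consequently, if $n\hat V(m)/N^2$ is bounded away from zero in probability, then
\[
\frac{\tilde t_y(m)-t_y}{\hat V^{1/2}(m)}\xrightarrow{d}N(0,1)
\quad\text{implies}\quad
\frac{\tsub-t_y}{\hat V^{1/2}(\hat m)}\xrightarrow{d}N(0,1).
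\]
\end{theorem}

As in Theorem 3 of \cite{Wang}, normality is inherited from the oracle, which is a linear statistic with fixed coefficients.

\subsection{Designs that are opaque}

A design is \emph{strongly Rayleigh} if $\sum_bp(b)\prod_{i\in b}z_i\ne0$ whenever all $z_i$ have positive imaginary part. Examples are Poisson, simple random, conditional Poisson, Sampford, fixed-order pivotal and (Hermitian) determinantal sampling \cite{BBL,BJ}. Using such designs independently in any number of strata preserves the property. For $K\ge1$, consider the condition
\begin{equation}\label{VK}
\Var_p\Bigl(\sum_ia_iI_i\Bigm|s_t\Bigr)\le K\sum_{i\notin s_t}a_i^2\pi_i(t)
\qquad\text{for all }a\in\mathbb R^N,\ 0\le t<1 .
\end{equation}

\begin{theorem}\label{T4}
(a) Every strongly Rayleigh design satisfies (\ref{VK}) with $K=1$. A two-stage design satisfies (\ref{VK}) if its first stage is strongly Rayleigh and the second-stage samples, of any design, are drawn independently and have size at most $K$.

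(b) Under (\ref{VK}), $Q_m(t)\le Kt\Var_p(\hat t_m)\le K^2t\sum_im_i^2/\pi_i$. Hence (A1) and a bounded $K$ imply (A2) and (A3).

(c) Under (\ref{VK}), for every $y$, every learner and every target $m$,
\begin{equation}\label{preq}
E_p\{\tseq-\tilde t_y(m)\}^2\le K^2\,E_p\sum_{b=1}^B\ \sum_{i\in s_{t_b}\setminus s_{t_{b-1}}}\frac{(\hat m_i^{(b)}-m_i)^2}{\pi_i^2}.
\end{equation}
\end{theorem}

In (\ref{preq}) each sampled unit is counted once, with the prediction made from the earlier batches. The next result needs no negative dependence. Let $\KL$ denote Kullback--Leibler divergence.

\begin{theorem}\label{T5}
Let $p$ be any design, and let $H=\KL(p\,\|\,q)$, where $q$ is a Poisson design or a fixed-size strongly Rayleigh design. Then
\[
Q_m(t)\le3\,\{t(H+1)\}^{1/4}\,\{E_p(\hat t_m-t_m)^4\}^{1/2}.
\]
Hence the designs are opaque if $H=O(1)$ and $E_p(\hat t_m-t_m)^4=O(N^4/n^2)$ uniformly in $m\in[-1,1]^N$.
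\end{theorem}

\noindent\textbf{Remark 3.3:} Subject to the moment bound, this covers the high-entropy designs of \cite{Ber}, for which $H\to0$. It also covers rejective balancing \cite{Ful}. Let $q$ be Poisson or simple random sampling of expected size $O(n)$, and let $p$ be $q$ conditioned on \emph{any} event of probability at least a constant $\alpha>0$. Then $H\le\log(1/\alpha)$, and under (A1)
\[
E_p(\hat t_m-t_m)^4\le16\alpha^{-1}E_q(\hat t_m-E_q\hat t_m)^4=O(N^4/n^2).
\]
If $H$ grows, the design term in (\ref{main}) is still negligible when $\tau_NH\to0$ and the moment bound holds. We have not determined whether the cube method and the local pivotal method are opaque.

\section{Algorithm}

The estimator (\ref{est}) is computed after the sample is drawn and requires no change to the design.

Step 1. \textit{Retain each sampled unit independently with probability $\varepsilon$, and train the learner on the retained set $A$.}

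Step 2. \textit{Compute the first- and second-order inclusion probabilities of the design (\ref{post}).}

Step 3. \textit{Solve $(\mathbf D+\kappa\mathbf\Sigma)\mathbf w=\mathbf r$, set $\mathbf v=\mathbf D\mathbf w$ and evaluate (\ref{est}).}

Step 4. \textit{Optionally, repeat Steps 1--3 and average.} This preserves unbiasedness and, by Jensen's inequality, the upper bound in (\ref{main}).

\medskip\noindent\textbf{Remark 4.1:} The sequential estimator needs only the probabilities $\pi_i(t)$. Let $s_t=A$ and $i\notin A$. Under Poisson sampling, $\pi_i(t)=(1-t)\pi_i/(1-t\pi_i)$. Under stratified simple random sampling, $\pi_i(t)$ is $(n_h-|A_h|)/(N_h-|A_h|)$ in stratum $h$. Under conditional Poisson sampling, $s\setminus A$ is again conditional Poisson with the same odds. For a determinantal design with projection kernel $\mathbf P$, $\pi_i(t)=P_{ii}-\mathbf P_{iA}\mathbf P_{AA}^{-1}\mathbf P_{Ai}$. For a general design Step 2 can be expensive, and we make no claim about its cost.

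\section{Applications}

\subsection{Least squares and single-index models}

So far the accuracy of the learner has been a hypothesis. We now show that opacity is also enough to learn. For a compact set $\mathcal F_N\subset[-1,1]^N$ and independent random signs $\omega_i$, put
\[
R_N=\frac1nE\sup_{f\in\mathcal F_N}\sum_{i\in s}\omega_if_i,\qquad
\hat m\in\arg\min_{f\in\mathcal F_N}\sum_{i\in s_\varepsilon}\frac{(y_i-f_i)^2}{\pi_i}.
\]

\begin{theorem}\label{T6}
Assume (A1), (A3) and $R_N\to0$. In each case below there are $\varepsilon_N$ and $\tau_N$, depending only on the design and $\mathcal F_N$, for which the conclusion holds.

(a) Let $\mathcal F_N$ be convex, and let $m_y$ be the Euclidean projection of $y$ on $\mathcal F_N$. Suppose that $\liminf n/N>0$, or that the designs are fixed-size and strongly Rayleigh. Then
\[
\sup_{y\in[-1,1]^N}\frac n{N^2}E_p\{\tsub-\tilde t_y(m_y)\}^2\to0 .
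\]

(b) Under a superpopulation $\xi$, let the $y_i\in[-1,1]$ be independent of each other and of the sample, with mean vector $m\in\mathcal F_N$ and variances $\sigma_i^2$. Then, uniformly in such $\xi$,
\[
E_\xi E_p(\tsub-t_y)^2=\sum_{i\in U_N}\sigma_i^2\Bigl(\frac1{\pi_i}-1\Bigr)+o(N^2/n).
\]
\end{theorem}

The sum in (b) is the Godambe--Joshi lower bound for design-unbiased estimators \cite{GJ}. Part (a) assumes no model at all.

\begin{corollary}\label{C1}
Let $\mathbf x_1,\dots,\mathbf x_N\in\mathbb R^d$ be arbitrary and $\Lambda\ge1$. Let $\mathcal F_N$ be the closed convex hull of the vectors $\{g(\mathbf x_i^T\theta)\}_{i\in U_N}$, where $\theta\in\mathbb R^d$ and $g:\mathbb R\to[-1,1]$ has total variation at most $\Lambda$. Then $R_N\to0$, and Theorem \ref{T6} applies, whenever $\Lambda^2d=o(n)$. If $\theta$ is restricted to have at most $k$ nonzero entries, $\Lambda^2k\log(ed)=o(n)$ suffices.
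\end{corollary}

\noindent\textbf{Remark 5.1:} Compared with \cite{Wang}, the bias is exactly zero, $d$ may be any $o(n)$, and no density, smoothness or identifiability condition is needed. On the other hand, $y$ is bounded and the design condition is different. The oracle in (a) fits the population at least as well as any single-index function in the class.

The order of $d$ cannot be improved. Suppose $n\asymp N$, $d\le N$ and the $\pi_i$ are bounded away from one. Let $\mathbf x_i$ be the $i$th coordinate vector for $i\le d$ and zero otherwise, and take $g=\operatorname{sign}$. Then $y_1,\dots,y_d$ can be independent random signs. Every estimator has average risk at least $\sum_{i\le d}(1-\pi_i)$, while the oracle has no error. This risk is $o(N^2/n)$ only if $d=o(n)$.

\subsection{Inclusion probabilities of bounded order are not enough}

The customary design conditions, such as (A5) and (A6) of \cite{Wang}, restrict inclusion probabilities up to order four. The next result shows that no fixed order can replace opacity. It uses the standard construction of $k$-wise independent bits \cite{ABI}. See \cite{Chen} for a negative result of a similar kind on asymptotic normality.

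\begin{theorem}\label{T7}
Let $k\ge2$, let $N\ge k$ be a power of two, and let $d=k\log_2N$. There are vectors $\mathbf x_i\in\{0,1\}^d$ and a design under which any $k$ indicators are independent with mean $1/2$, with the following property. For the noiseless single-index populations $y_i^\theta=(-1)^{\mathbf x_i^T\theta}$, every estimator $T$, biased or not, satisfies
\[
\max_{\theta\in\{0,1\}^d}E_p(T-t_{y^\theta})^2\ge N/2 .
\]
\end{theorem}

Here the link is a known sinusoid, of total variation $2d$ on $[0,d]$, and $d=O(\log N)$. Under an opaque design with $\pi_i=1/2$, Corollary \ref{C1} gives risk $o(N)$. Under the design of Theorem \ref{T7}, no estimator improves on the Horvitz--Thompson variance $N$ by more than a factor of two in the worst case.

\appendix
\section*{Appendix A. Preliminaries}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lemma}{0}

We drop the subscript $p$ and use two elementary facts. First, given $s$ and $(s_r)_{r\le t}$, the units of $s\setminus s_t$ enter $s_{t'}$ independently with probability $(t'-t)/(1-t)$. Second, given $s_t$, the marks $u_i$ of the units in $s_t$ are independent and uniform on $(0,t)$, and independent of $s$ and of $(s_r)_{r\ge t}$. Hence, for any function $f$ of $s$, $E\{f\mid(s_r)_{r\le t}\}=E(f\mid s_t)$ is a martingale in $t$. In particular,
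\begin{equation}\label{Qinc}
Q_m(\tau)=Q_m(\varepsilon)+E\Var\{E(\hat t_m\mid s_\tau)\mid s_\varepsilon\}.
\end{equation}

\begin{lemma}\label{Llin}
In the notation of Section 2.3, let $\mathbf a=(m_i/\pi_i)_{i\in\mathcal O}$, $\mathbf b=\mathbf D^{1/2}\mathbf a$ and $\mathbf S=\mathbf D^{-1/2}\mathbf\Sigma\mathbf D^{-1/2}$. For every design,
\[
\Var\{E(\hat t_m\mid s_\tau)\mid s_\varepsilon\}\ge\kappa\,\mathbf b^T\mathbf S^2(\Id+\kappa\mathbf S)^{-1}\mathbf b .
\]
\end{lemma}

\begin{proof}
Condition on $s_\varepsilon$. Let $\mathbf J$ be the indicator vector of $s_\tau$ on $\mathcal O$, and put $\eta=(\tau-\varepsilon)/(1-\varepsilon)$, so that $\kappa=\eta/(1-\eta)$. Given $s$, the $J_i$ are independent Bernoulli variables with means $\eta I_i$. Therefore
\[
\Cov(\mathbf J)=\eta^2\mathbf\Sigma+\eta(1-\eta)\mathbf D=\eta^2(\mathbf\Sigma+\mathbf D/\kappa),\qquad
\Cov(\mathbf J,\hat t_m)=\eta\mathbf\Sigma\mathbf a .
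\]
The variance of $E(\hat t_m\mid\mathbf J)=E(\hat t_m\mid s_\tau)$ is at least that of the best linear predictor of $\hat t_m$ from $\mathbf J$. The latter variance is $\mathbf a^T\mathbf\Sigma(\mathbf\Sigma+\mathbf D/\kappa)^{-1}\mathbf\Sigma\mathbf a$, which equals the stated expression.
\end{proof}

\begin{lemma}\label{Lvar}
Under (\ref{VK}), for every function $f$ of $s$ and $0\le t<t'\le1$,
\[
\Var\{E(f\mid s_{t'})\mid s_t\}\le K\,\frac{t'-t}{1-t}\,\Var(f\mid s_t).
\]
\end{lemma}

\begin{proof}
Fix the value of $s_t$ and put $\psi(u)=E\{\Var(f\mid s_u)\mid s_t\}$. By (\ref{post}), $\psi$ is a rational function on $(t,1)$, and it is continuous on $[t,1]$. By the law of total variance,
\[
\psi(u)-\psi(u+h)=E[\Var\{E(f\mid s_{u+h})\mid s_u\}\mid s_t].
\]
Given $s_u$, let $j$ range over the units outside $s_u$ with $\pi_j(u)>0$. Put $c_j=\Cov(f,I_j\mid s_u)$ and $\eta=h/(1-u)$, and let $h\downarrow0$. With probability $\eta\pi_j(u)+O(\eta^2)$ the only new unit in $s_{u+h}$ is $j$, and the conditional mean of $f$ then moves by $c_j/\pi_j(u)+O(\eta)$. If there is no new unit, it moves by $O(\eta)$. Two or more new units have probability $O(\eta^2)$. Hence
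\[
\psi'(u)=-\frac{E(G\mid s_t)}{1-u},\qquad G=\sum_j\frac{c_j^2}{\pi_j(u)}.
\]
Now $G=\Cov\{f,\sum_jc_jI_j/\pi_j(u)\mid s_u\}$. The Cauchy--Schwarz inequality and (\ref{VK}) give $G^2\le\Var(f\mid s_u)\,KG$. Thus $\psi'(u)\ge-K\psi(u)/(1-u)$, and so $\psi(t')\ge\psi(t)\{(1-t')/(1-t)\}^K$. The left side of the lemma is $\psi(t)-\psi(t')$, and $1-(1-x)^K\le Kx$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{Lent}
In the setting of Theorem \ref{T5}, if $|f(s)|\le1$ and $Ef=0$, then
\[
E|E(f\mid s_t)|\le\{2t(H+\log2)\}^{1/2}.
\]
\end{lemma}

\begin{proof}
For a design $\mu$, let $\mu_t$ be the law of its $t$-thinning. We first check that
\begin{equation}\label{contr}
\KL(\mu_t\|q_t)\le t\,\KL(\mu\|q).
\end{equation}
Let $q$ be Poisson. By the chain rule, $\KL(\mu\|q)=\sum_ih_i$, where $h_i$ is the mean divergence of the $\mu$-law of $I_i$ given $I_1,\dots,I_{i-1}$ from its $q$-law. By convexity, the divergence between the marginals on a set $C$ is at most $\sum_{i\in C}h_i$. Averaging over $C=\{i:u_i\le t\}$ and applying data processing gives (\ref{contr}).

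Let $q$ be strongly Rayleigh of fixed size $l$. It is then strongly log-concave. For such $q$, the entropy contraction lemma of Cryan, Guo and Mousa \cite{CGM} states that the divergence between the laws of a uniform $j$-subset of the sample is multiplied by at most $1-1/j$ on passing from $j$ to $j-1$. The divergence at level $j$ is therefore at most $(j/l)\KL(\mu\|q)$. Since $|s_t|$ is binomial$(l,t)$ under both designs, (\ref{contr}) follows.

Now let $p^\pm=(1\pm f)p$. These are designs, and
\[
\KL(p^+\|q)+\KL(p^-\|q)=2H+E\{(1+f)\log(1+f)+(1-f)\log(1-f)\}\le2H+2\log2 .
\]
The total variation distance between $p_t^+$ and $p_t^-$ equals $E|E(f\mid s_t)|$. Compare each of them with $q_t$ by Pinsker's inequality and (\ref{contr}), and use $\sqrt{x/2}+\sqrt{x'/2}\le\sqrt{x+x'}$.
\end{proof}

\section*{Appendix B. Proofs of Theorems \ref{T1}--\ref{T7}}
\setcounter{section}{2}\setcounter{equation}{0}\setcounter{subsection}{0}

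Throughout, $X=\hat t_m-t_m$, so that $\tilde t_y(m)=\hat t_y-X$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Proof of Theorem \ref{T1}}

Given $s_\varepsilon$, the quantities $\hat m,\mathbf D,\mathbf\Sigma$ are fixed and $\mathbf r$ has mean zero. Hence $\tsub$ is unbiased. The terms subtracted in (\ref{seq}) are martingale differences, so $\tseq$ is unbiased.

Use the notation of Lemma \ref{Llin}, and define $\hat{\mathbf b}$ from $\hat m$ as $\mathbf b$ is defined from $m$. Put $\mathbf z=\mathbf D^{-1/2}\mathbf r$ and $\mathbf\Phi=(\Id+\kappa\mathbf S)^{-1}$. Given $s_\varepsilon$, the vector $\mathbf z$ has mean zero and covariance $\mathbf S$. The sum in (\ref{est}) equals $\hat{\mathbf b}^T\mathbf\Phi\mathbf z$, and $X=E(X\mid s_\varepsilon)+\mathbf b^T\mathbf z$. Therefore
\[
\tsub-\tilde t_y(m)=E(X\mid s_\varepsilon)+(\mathbf b-\mathbf\Phi\hat{\mathbf b})^T\mathbf z .
\]
The two terms are orthogonal, so
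\begin{equation}\label{decomp}
E\{\tsub-\tilde t_y(m)\}^2=Q_m(\varepsilon)+E\,(\mathbf b-\mathbf\Phi\hat{\mathbf b})^T\mathbf S(\mathbf b-\mathbf\Phi\hat{\mathbf b}).
\end{equation}
This gives the lower bound.

Take coordinates in an orthonormal eigenbasis of $\mathbf S$. For an eigenvalue $\lambda\ge0$, put $\phi=(1+\kappa\lambda)^{-1}\in(0,1]$. By convexity,
\[
\lambda(b-\phi\hat b)^2=\lambda\{\phi(b-\hat b)+(1-\phi)b\}^2
\le\lambda\phi(b-\hat b)^2+\lambda(1-\phi)b^2
\le\frac{(b-\hat b)^2}{\kappa}+\frac{\kappa\lambda^2}{1+\kappa\lambda}\,b^2 .
\]
Sum over the eigenbasis and apply Lemma \ref{Llin}. The quadratic form in (\ref{decomp}) is then at most
\[
\frac1\kappa\sum_{i\in\mathcal O}\pi_i(\varepsilon)\frac{(\hat m_i-m_i)^2}{\pi_i^2}
+\Var\{E(\hat t_m\mid s_\tau)\mid s_\varepsilon\}.
\]
The first term has mean $L_m(\varepsilon)/\kappa$. By (\ref{Qinc}), the second has mean $Q_m(\tau)-Q_m(\varepsilon)$. \hfill$\square$

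\subsection{Proof of Theorem \ref{T2}}

\textit{(a) implies (b).} With the stated tuning, $\kappa\ge\gamma_N^{1/2}$. By Theorem \ref{T1}, the supremum in (b) is at most $\rho_N(\tau_N)+\gamma_N^{1/2}\to0$. The estimator is regular by (A2), because
\[
E(T_1[m]-T_1[0])^2=E\,\mathbf b^T\mathbf\Phi\mathbf S\mathbf\Phi\mathbf b\le E\,\mathbf b^T\mathbf S\mathbf b\le\Var(\hat t_m).
\]

\textit{(b) implies (a).} Let $r=r_N\to0$ be positive. Apply (b) with $\varepsilon_N=r^{1/2}$ and any $\gamma_N$, and put $t=t_N$ and $k=\lfloor t/r\rfloor\to\infty$. Take $y=0$ and $m\in[-1,1]^N$, and write $Q=Q_m(r)$.

\textit{Step 1.} Let $\Delta=T_1[0]-T_1[m]$. Consider the learner that returns $m$ on one particular training set $A^*$ and $0$ on all others. Under this learner $T_1$ equals $T_1[0]-\Delta1\{A=A^*\}$. Unbiasedness for this learner and for the zero learner gives $E(\Delta1\{A=A^*\})=0$. Hence
\begin{equation}\label{orth}
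E(\Delta\mid A)=0 .
\end{equation}
A constant learner has zero error for its own output as target. Since $\tilde t_0(0)=0$ and $\tilde t_0(m)=-X$, (b) gives, uniformly in $m$,
\begin{equation}\label{close}
\|X-E(\Delta\mid s,W')\|=\|X-T[0]+T[m]\|=o(N/\sqrt n).
\end{equation}

\textit{Step 2.} Let $Y(s_r)=E(X\mid s_r)$ and $f(s)=E\{Y(s_r)\mid s\}$. Then $E(fX)=EY^2=Q$ and $Ef^2\le Q$. We claim that some function $G$ satisfies
\begin{equation}\label{stab}
E\{f(s)-G(s_t)\}^2\le Q/k .
\end{equation}
Given $s$, draw independent $r$-thinnings $A_1,\dots,A_k$. Since $1-(1-r)^k\le t$, we can add one more independent thinning so that the union $A'$ of all of them is a $t$-thinning. The average $\bar Y=k^{-1}\sum_jY(A_j)$ has conditional mean $f$ given $s$, and $E(\bar Y-f)^2\le Q/k$. The law of $(A_1,\dots,A_k)$ given $(s,A')$ depends only on $A'$. So $E(\bar Y\mid s,A')$ is a function $G(A')$, and Jensen's inequality gives (\ref{stab}).

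\textit{Step 3.} Since $f$ is a function of $s$, (\ref{orth}) yields
\[
Q=E(fX)=E[f\{X-E(\Delta\mid s,W')\}]+E[\{f-G(A)\}\Delta].
\]
By the Cauchy--Schwarz inequality and (\ref{stab}),
\[
Q^{1/2}\le\|X-E(\Delta\mid s,W')\|+\|\Delta\|/\sqrt k .
\]
By (\ref{close}) and regularity, the right side is $o(N/\sqrt n)$ uniformly in $m$. Thus $\rho_N(r_N)\to0$. Since $\rho_N(0)=0$, this proves (a). \hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

The first claim follows from Theorem \ref{T1}. Write $|f|_s^2=\sum_{i\in s}f_i^2/\pi_i^2$. By (A1), and since $\kappa_N\to0$,
\[
E|y-m|_s^2\le\frac{4N^2}{cn},\qquad
E|\hat m-m|_s^2\le L_m(\varepsilon_N)+\frac{4\varepsilon_NN^2}{cn}=o(N^2/n).
\]
The second claim follows because
\[
|\hat V(\hat m)-\hat V(m)|\le\|\mathbf\Gamma\|_{\rm op}\,\bigl(2|y-m|_s|\hat m-m|_s+|\hat m-m|_s^2\bigr).
\]
Slutsky's theorem gives the last one. \hfill$\square$

\subsection{Proof of Theorem \ref{T4}}

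(a) We use two facts from \cite{BBL}. The strongly Rayleigh property is preserved by conditioning on the inclusion of given units and by multiplying $p(b)$ by $\prod_{i\in b}h_i$ with $h_i>0$. Also, the homogenization $g$ of the generating polynomial has no zeros when all its arguments lie in the upper half-plane. For real $a$, the polynomial $w\mapsto g(a+w\mathbf 1)$ therefore has only real roots, and so $g(\mathbf 1+ua)=\prod_j(1+u\lambda_j)$ with real $\lambda_j$. Let the homogenizing coordinate of $a$ be zero. The second derivative of $\log g(\mathbf 1+ua)$ at $u=0$ gives
\begin{equation}\label{SR}
\Var\Bigl(\sum_ia_iI_i\Bigr)-\sum_ia_i^2\pi_i=-\sum_j\lambda_j^2\le0 .
\end{equation}
By (\ref{post}), $s\setminus s_t$ is strongly Rayleigh given $s_t$. Applying (\ref{SR}) to it gives (\ref{VK}) with $K=1$.

For a two-stage design, condition on $s_t$. The factor $(1-t)^{|b|}1\{s_t\subset b\}$ in (\ref{post}) is a product over primary units. Hence the first stage is conditioned on the primary units that meet $s_t$ and reweighted as above, so it remains strongly Rayleigh. The second-stage samples remain independent. Let $J_l$ be the indicator of primary unit $l$, and let $Z_l$ be the sum of the $a_i$ over its second-stage sample outside $s_t$. By (\ref{SR}) and the Cauchy--Schwarz inequality, conditionally on $s_t$,
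\[
\Var\Bigl(\sum_lJ_lZ_l\Bigr)=\sum_lEJ_l\Var Z_l+\Var\Bigl(\sum_lJ_lEZ_l\Bigr)
\le\sum_lEJ_l\,EZ_l^2\le K\sum_{i\notin s_t}a_i^2\pi_i(t).
\]

(b) Apply Lemma \ref{Lvar} from time $0$, and then (\ref{VK}) at time $0$.

(c) Put $a_i^{(b)}=(m_i-\hat m_i^{(b)})/\pi_i$. Since $X=\sum_im_i\{\pi_i(1)-\pi_i(0)\}/\pi_i$,
\[
\tseq-\tilde t_y(m)=\sum_{b=1}^B\sum_ia_i^{(b)}\{\pi_i(t_b)-\pi_i(t_{b-1})\}.
\]
The $B$ terms are martingale differences. Given $s_{t_{b-1}}$, apply Lemma \ref{Lvar} to $f=\sum_ia_i^{(b)}I_i$, and then (\ref{VK}). The $b$th term has conditional variance at most
\[
K^2\,\frac{t_b-t_{b-1}}{1-t_{b-1}}\sum_{i\notin s_{t_{b-1}}}(a_i^{(b)})^2\pi_i(t_{b-1})
=K^2E\Bigl\{\sum_{i\in s_{t_b}\setminus s_{t_{b-1}}}(a_i^{(b)})^2\Bigm|s_{t_{b-1}}\Bigr\}.
\]
Taking expectations and summing gives (\ref{preq}). \hfill$\square$

\subsection{Proof of Theorem \ref{T5}}

Let $\mu=(EX^4)^{1/4}$, $\beta=\{2t(H+\log2)\}^{1/2}$ and $Y=E(X\mid s_t)$. We may assume that $\mu$ and $\beta$ are positive and finite. Split $X$ into $X1\{|X|\le M\}$ and $X1\{|X|>M\}$, and center both parts. Lemma \ref{Lent}, applied to the first part divided by $2M$, gives
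\[
E|Y|\le2M\beta+2\mu^4/M^3 .
\]
For $M=\mu\beta^{-1/4}$ the right side is $4\mu\beta^{3/4}$. By H\"older's and Jensen's inequalities,
\[
Q_m(t)=EY^2\le(E|Y|)^{2/3}(EY^4)^{1/3}\le4^{2/3}\mu^2\beta^{1/2}.
\]
Finally, $4^{2/3}2^{1/4}<3$. \hfill$\square$

\subsection{Proofs of Theorem \ref{T6} and Corollary \ref{C1}}

We use symmetrization and the contraction inequality: $E\sup_f\sum_i\omega_i\varphi_i(f_i)\le\ell\,E\sup_f\sum_i\omega_if_i$ when each $\varphi_i$ is $\ell$-Lipschitz (Lemma 26.9 of \cite{SB}).

In case (a) write $m=m_y$; in both cases $m\in\mathcal F_N$. Take $\varepsilon=(R_N+1/N)^{1/2}$, which is less than one for large $N$. Put $e=y-m$, $\delta=\hat m-m$, $\ell_i(f)=(y_i-f_i)^2-e_i^2$ and
\[
Z=\sup_{f\in\mathcal F_N}\sum_{i\in s}\Bigl(1-\frac{1\{i\in s_\varepsilon\}}{\varepsilon}\Bigr)\frac{\ell_i(f)}{\pi_i}.
\]
Given $s$ and $y$, the summands are independent and centered. Also, $\ell_i/\pi_i$ is $4N/(cn)$-Lipschitz in $f_i$. Hence $EZ\le8NR_N/(c\varepsilon)\le8N\varepsilon/c$. By the definition of $\hat m$, $\sum_{i\in s_\varepsilon}\ell_i(\hat m)/\pi_i\le0$, so $\sum_{i\in s}\ell_i(\hat m)/\pi_i\le Z$. Since $\ell_i(\hat m)=\delta_i^2-2e_i\delta_i$,
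\begin{equation}\label{erm}
L_m(\varepsilon)\le\frac N{cn}E\sum_{i\in s}\frac{\delta_i^2}{\pi_i}
\le\frac N{cn}\Bigl(\frac{8N\varepsilon}c+2E\sum_{i\in s}\frac{e_i\delta_i}{\pi_i}\Bigr).
\end{equation}

(a) Convexity gives $\sum_{U_N}e_i\delta_i\le0$. As $\delta$ is a function of $s_\varepsilon$,
\[
E\sum_{i\in s}\frac{e_i\delta_i}{\pi_i}=E\sum_{i\in U_N}e_i\delta_i\frac{\pi_i(\varepsilon)}{\pi_i}\le4N\nu_N,
\qquad\nu_N=\frac1N\sum_iE\Bigl|\frac{\pi_i(\varepsilon)}{\pi_i}-1\Bigr| .
\]
Averaging $Q_f(\varepsilon)$ over all sign vectors $f$ gives $\sum_i\Var\{\pi_i(\varepsilon)\}/\pi_i^2\le\rho_N(\varepsilon)N^2/n$. Thus $\nu_N^2\le\rho_N(\varepsilon)N/n$, which tends to zero if $\liminf n/N>0$.

If instead the design is fixed-size and strongly Rayleigh, it is negatively associated \cite{BBL}, so $\pi_i(\varepsilon)\le\pi_i$ for $i\notin s_\varepsilon$. Then
\[
E|\pi_i(\varepsilon)-\pi_i|=2E\{\pi_i(\varepsilon)-\pi_i\}_+\le2\Pr(i\in s_\varepsilon)=2\varepsilon\pi_i,
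\]
and $\nu_N\le2\varepsilon$.

In both situations $\nu_N\to0$, and (\ref{erm}) gives $L_m(\varepsilon)\le8c^{-2}(\varepsilon+\nu_N)N^2/n$. Apply Theorem \ref{T1} with $\tau=\varepsilon+(\varepsilon+\nu_N)^{1/2}$, and use (A3).

(b) Under $\xi$ the $e_i$ are independent, centered and bounded by $2$. Symmetrization and contraction give
\[
E_\xi E\sum_{i\in s}\frac{e_i\delta_i}{\pi_i}\le E_\xi E\sup_{f\in\mathcal F_N}\sum_{i\in s}\frac{e_i(f_i-m_i)}{\pi_i}\le\frac{4NR_N}c .
\]
By (\ref{erm}), $E_\xi L_m(\varepsilon)\le16c^{-2}\varepsilon N^2/n$. Apply Theorem \ref{T1} for each $y$ with $\tau=\varepsilon+\varepsilon^{1/2}$, and average over $\xi$. This gives $E_\xi E\{\tsub-\tilde t_y(m)\}^2=o(N^2/n)$. Finally,
\[
E_\xi E\{\tilde t_y(m)-t_y\}^2=\sum_i\sigma_i^2(1/\pi_i-1)\le N^2/(cn),
\]
and the triangle inequality in $L^2$ completes the proof.

For the corollary, order the finitely many values $\mathbf x_i^T\theta$. This shows that
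\[
g(\mathbf x_i^T\theta)=\beta_0+\sum_j\beta_j1\{\mathbf x_i^T\theta\ge w_j\},\qquad|\beta_0|\le1,\quad\sum_j|\beta_j|\le\Lambda,
\]
for suitable thresholds $w_j$. Taking the closed convex hull does not change $R_N$. A class of sets of VC dimension $V\ge1$ satisfies $E\sup_C|\sum_{i\in s\cap C}\omega_i|\le C_0(V|s|)^{1/2}$ for fixed $s$, with $C_0$ absolute \cite{VW}. Hence $R_N=O\{\Lambda(V/n)^{1/2}\}$. For half-spaces $V\le d+1$, and for $k$-sparse half-spaces $V=O\{k\log(ed)\}$. \hfill$\square$

\subsection{Proof of Theorem \ref{T7}}

Label the units by the elements $\alpha_i$ of the field with $N$ elements. Let $\mathbf x_i$ list the binary coordinates of $(1,\alpha_i,\dots,\alpha_i^{k-1})$. By the Vandermonde determinant, any $k$ of these vectors are linearly independent modulo $2$. Draw $\vartheta$ uniformly from $\{0,1\}^d$ and let $s=\{i:\mathbf x_i^T\vartheta\text{ is even}\}$. Any $k$ indicators are then independent with mean $1/2$.

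Let $\theta$ be uniform on $\{0,1\}^d$ and independent of $\vartheta$. Replacing $\theta$ by $\theta+\vartheta$ modulo $2$ preserves the joint law and leaves the data $(s,(y_i^\theta)_{i\in s})$ unchanged. It reverses the sign of every $y_i^\theta$ with $i\notin s$. Thus $\sum_{i\notin s}y_i^\theta$ has conditional mean zero given the data. Given $s$, the $y_i^\theta$ are pairwise independent random signs. The risk of any estimator, averaged over $\theta$, is therefore at least
\[
E\Bigl(\sum_{i\notin s}y_i^\theta\Bigr)^2=E|U_N\setminus s|=N/2 .\eqno\square
\]

\end{document}
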